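\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\matM}{\mathsf{M}}
\newcommand{\matN}{\mathsf{N}}
\newcommand{\matU}{\mathsf{U}}
\newcommand{\minus}{\smallsetminus}
\newcommand{\me}{\widetilde{\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\mathrm{d}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
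\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Feyn}{Feyn}
\DeclareMathOperator{\Prob}{Prob}

\title[Minimal exponents of square-free polynomials]{Minimal exponents of matroidal and square-free polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matroidal polynomials on connected matroids, and more generally all irreducible square-free polynomials, are known to have rational singularities. Equivalently, their minimal exponent exceeds $1$. We study by how much.

At a singular point of multiplicity $m$ of an irreducible square-free polynomial we show: a) the minimal exponent is at least $1+1/m$, with equality exactly when the points of multiplicity $m$ locally form a set of codimension $m+1$; b) up to the value $2$, it is the largest log canonical threshold of a Deletion-Contraction ideal; c) up to the value $3/2$, it is given by a formula in linear algebra, indexed by laminar families of sets of variables. The constant $3/2$ is optimal. We deduce sharp bounds for matroidal polynomials and for Feynman integrands.
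\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A polynomial in $\CC[E]=\CC[\{x_e\}_{e\in E}]$ is \emph{square-free} if it has degree at most one in each variable. For every $e\in E$, such a polynomial has a Deletion-Contraction identity
\[
f=f_{\setminus e}+x_ef_{/e},\qquad f_{\setminus e},\,f_{/e}\in\CC[E\minus e].
\]
Examples are Kirchhoff, configuration and matroid basis polynomials, and the matroid support, matroidal and flag matroidal polynomials of Bath and Walther \cite{BW}. The main theorem of \cite{BW} says that, under connectedness hypotheses, these have irreducible jet schemes and hence rational singularities. The same is proved there for Feynman integrands.

The matroid hypotheses have since been removed. Bath, Musta\c t\u a and Walther \cite{BMW} showed that every irreducible square-free polynomial has rational singularities; as they note, this also follows from Brion's work on multiplicity-free varieties \cite{Brion}. In positive characteristic, $F$-rationality is due to Conca, De Stefani, N\'u\~nez-Betancourt and Smirnov \cite{CDNS}, and for multiplicity-free varieties to Larson \cite{Larson}. Incidence varieties and resolutions of configuration hypersurfaces are studied in \cite{BM,BDSW}.

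\medskip

By a theorem of Saito \cite{Saito}, a hypersurface has rational singularities if and only if its \emph{minimal exponent} $\me$ is greater than $1$. So in characteristic zero the results above say that $\me(f)>1$. The problem of determining $\me$ is posed in \cite[\S7.3]{BW} for matroid basis and matroid support polynomials. Our first result replaces the inequality $\me>1$ by the optimal one.

\begin{theorem}\label{thm-bound}
Let $f\in\CC[E]$ be irreducible and square-free, and let $p$ be a point at which $f$ has multiplicity $m\geq2$. Then
\[
\me_p(f)\geq 1+\frac1m .
\]
Equality holds if and only if the set of points of multiplicity at least $m$ has codimension $m+1$ in $\CC^E$ at $p$.
\end{theorem}

Equality occurs for each $m$, for instance for the basis polynomial of the circuit $\matU_{m,m+1}$.

\medskip

Our second result computes the minimal exponent. The Newton polyhedron of $f$ records the ways to weight the variables, and this is too coarse. We also allow the following move. Once the square-free polynomials in a set of variables have been weighted, one of them may be given extra weight, at a cost equal to the amount added. The sets on which this is done must be pairwise nested or disjoint. The infimum of the cost needed to give weight at least $1$ to square-free polynomials $\varphi_1,\dots,\varphi_s$ is their \emph{laminar exponent} $\lambda_p(\varphi_1,\dots,\varphi_s)$; see Definition \ref{dfn-laminar}.

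\begin{theorem}\label{thm-formula}
Let $f\in\CC[E]$ be irreducible and square-free, involving every variable, and let $p$ be a singular point of $\Var(f)$. Then
\begin{enumerate}[label=(\alph*)]
\item $\min\{2,\me_p(f)\}=\max_{e\in E}\lct_p(f_{\setminus e},f_{/e})$;
\item $\min\{\frac32,\me_p(f)\}=\min\{\frac32,\ \max_{e\in E}\lambda_p(f_{\setminus e},f_{/e})\}$.
\end{enumerate}
Part (b) fails if $3/2$ is replaced by any larger number, even for matroid support polynomials.
\end{theorem}

Nothing is assumed about the support or the coefficients of $f$. Part (b) rests on Theorem \ref{thm-ideal}, which computes every log canonical threshold below $3/2$ of an ideal generated by square-free polynomials. In that range it extends Howald's formula \cite{Howald} for square-free monomial ideals. For the classes of \cite{BW} we obtain:

\begin{corollary}\label{cor-main}
Let $|E|=n\geq 3$.
\begin{enumerate}[label=(\alph*)]
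\item Matroidal polynomials on a connected matroid on $E$ have $\me\geq n/(n-1)$. So do flag matroidal polynomials on a terminally strict and terminally connected flag matroid on $E$.
\item A matroid support polynomial on a connected matroid of rank $r\geq2$ has $\me\geq1+1/r$, with equality if and only if it is a polynomial in $r+1$ linear forms.
\item A Feynman integrand $\Feyn(\zeta_\matN,\Delta^E_{\boldsymbol m},\xi_\matM)$ with $\matN$ connected of rank $r\geq1$ has $\me\geq1+1/(r+1)$.
\end{enumerate}
All three bounds are attained.
\end{corollary}

\medskip

Our starting point is a theorem of Chen, Dirks, Musta\c t\u a and Olano \cite{CDMO}, which relates $\me(f)$ to the threshold of $(f_{\setminus e},f_{/e})$. We then study valuations through the log discrepancies of their restrictions to all subsets of the variables. The main step shows that for an optimal valuation this set function is laminar. If it were not, the valuation could be deformed so that its log discrepancy drops at least $3/2$ times as fast as its value on the ideal.

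Section \ref{sec-basic} defines the laminar exponent and reviews minimal exponents and valuations. Section \ref{sec-DC} proves Theorem \ref{thm-formula}.(a), Section \ref{sec-bound} proves Theorem \ref{thm-bound}, and Section \ref{sec-laminar} proves Theorem \ref{thm-formula}.(b). Section \ref{sec-matroids} treats matroids and Feynman integrands and shows that $3/2$ is optimal. The last section records what remains open.

\section{Basic Notions}\label{sec-basic}

We write $x_S=(x_i)_{i\in S}$ and $x^S=\prod_{i\in S}x_i$, and we often drop the braces around small sets. The derivative $(\prod_{i\in S}\partial_i)\varphi$ is denoted $\varphi_S$; thus $f_e=f_{/e}$. The square-free polynomials in $\CC[S]$ form a vector space $V_S$, and $V_{S\sqcup T}=V_S\otimes V_T$. The factors of a square-free polynomial are square-free and use disjoint sets of variables.

\subsection{Laminar Weights}

A \emph{weight} on $V_S$ is a function $F\colon V_S\to\QQ_{\geq0}\cup\{\infty\}$, infinite only at $0$, such that each $F^a=\{\varphi\mid F(\varphi)\geq a\}$ is a subspace. A basis is \emph{adapted} to $F$ if every $F^a$ is spanned by a part of it. Any two weights have a common adapted basis. The \emph{tensor product} of weights on $V_S$ and $V_T$ is the weight for which products of adapted bases are adapted, the values being added.

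\begin{definition}\label{dfn-laminar}
Translate the coordinates so that $p=0$. The \emph{laminar weights}, each with a \emph{cost}, are generated by three rules.
\begin{enumerate}[label=(\roman*)]
\item The weight that vanishes on $V_S\minus 0$ is laminar, of cost $0$.
\item The tensor product of laminar weights on disjoint sets of variables is laminar, and the costs add.
\item Let $F$ be laminar on $V_S$, let $0\neq g\in V_S$ vanish at $0$, and let $u\in\QQ_{\geq0}$. \emph{Raising $g$ by $u$} replaces $F^a$ by $F^a+\CC g$ for all $a\leq F(g)+u$. The result is laminar, and the cost grows by $u$.
\end{enumerate}
For a finite set $\Phi\subseteq V_S$ of nonzero polynomials vanishing at $p$, put $F(\Phi)=\min_{\varphi\in\Phi}F(\varphi)$. The \emph{laminar exponent} of $\Phi$ is
\[
\lambda_p(\Phi)=\inf\Big\{\frac{c}{F(\Phi)}\ \Big|\ F\text{ laminar on $V_S$ of cost }c,\ F(\Phi)>0\Big\}.
\]
For $\Phi=\{f_{\setminus e},f_{/e}\}$ we take $S=E\minus e$.
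\end{definition}

\begin{example}\label{ex-circuit}
Let $f=\sum_{i=0}^m\prod_{j\neq i}x_j$ with $m\geq 2$, and let $e=0$. Raise each of $x_1,\dots,x_m$ by $1$ and form the tensor product. Then $f_{\setminus e}$ has weight $m$ and $f_{/e}$ has weight $m-1$. Raising $f_{/e}$ by $1$ gives $\lambda_0(f_{\setminus e},f_{/e})\leq(m+1)/m$, which is $\me_0(f)$ by Theorem \ref{thm-bound}. Weighting the variables alone only reaches $m/(m-1)$.
\end{example}

\subsection{A Primer on Minimal Exponents}

The minimal exponent $\me_p(f)$ is the negative of the largest root of $b_{f,p}(s)/(s+1)$, where $b_{f,p}$ is the local Bernstein--Sato polynomial. It is $\infty$ away from the singular locus, and $\me(f)=\min_p\me_p(f)$. It depends only on the divisor of $f$ and is invariant under smooth pull-back. As a function of $p$ it is lower semicontinuous and takes finitely many values. If $f$ has multiplicity at least $m\geq2$ along a subvariety of codimension $c$ through $p$, then slicing at a general point of that subvariety gives
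\begin{equation}\label{eqn-upper}
\me_p(f)\leq c/m .
\end{equation}
See \cite[Thm.~E]{MP} and \cite[Thm.~1.2]{CDMO}. We need two further results.

\begin{theorem}[{\cite[Thm.~1.1 and the formula for $\lct$ preceding it]{CDMO}}]\label{thm-CDMO}
Let $g,h$ be regular functions on a smooth variety $Y$ that define a nonempty subscheme of pure codimension $2$. Then $\lct(Y,(g,h))$ is the minimum of $2$ and the minimal exponent of $y_0h+y_1g$ on $Y\times(\CC^2\minus0)$.
\end{theorem}

\begin{theorem}\label{thm-Hodge}
Let $D$ be a reduced ample divisor on a smooth projective toric variety $X$, with $(X,D)$ log canonical, and let $\tau\in(0,1)$ be rational. The Hodge ideal $\calI=I_1(\tau D)$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item Its zero set is $\{q\mid\me_q(D)<1+\tau\}$ \cite[Cor.~C]{MP}.
\item If $\mathcal L$ is a line bundle with $\mathcal L-\tau D$ ample, then $H^j(X,\omega_X(D)\otimes\mathcal L\otimes\calI)=0$ for all $j>0$ \cite[\S4, with Rmk.~4.3]{Chen}.
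\end{enumerate}
\end{theorem}

\subsection{A Primer on Valuations}

We will freeze some variables and deform a valuation in the others, so we work over valued fields. The facts below are standard in Berkovich geometry; the valuation on differential forms is a case of Temkin's K\"ahler seminorm \cite{Temkin}.

Let $L_0$ be the field of complex Puiseux series in $t$. A \emph{ground field} is an algebraically closed field $L\supseteq L_0$ with a $\QQ$-valued valuation extending $\ord_t$. A \emph{point} over $L$ in the variables $S$ is an extension $v$ of this valuation to $L(x_S)$ whose residue field has transcendence degree $|S|$ over that of $L$. We extend $v$ to an algebraic closure. For $U\subseteq S$, let $L_U$ be the algebraic closure of $L(x_U)$, with residue field $k_U$. Then $v$ restricts to a point over $L$ in the variables $U$, and it is a point over $L_U$ in the variables $S\minus U$. Conversely, every point over $L_U$ in the variables $S\minus U$ gives a point over $L$ in the variables $S$. We write $w\leq v$ if this inequality holds on all polynomials.

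The \emph{box} with center $c\in L^S$ and depths $r\in\QQ^S$ is the Gauss valuation in the coordinates $X_i=(x_i-c_i)/t^{r_i}$. The \emph{reduction} of a nonzero polynomial on a box is the polynomial in $k_\emptyset[X]$ obtained by scaling it to value $0$ with a power of $t$ and reducing the coefficients.

\smallskip
\noindent\emph{Differential forms.}
Let $z$ lift a transcendence basis of $k_S/k_\emptyset$, and let $\calO$ be the valuation ring of $L_S$. The residue characteristic is zero and the value group is divisible, so $\calO$ is ind-\'etale over the valuation ring of $L(z)$. Hence the derivations $\partial/\partial z_i$ do not decrease $v$. The lattice $\bigoplus\calO\,\de z_i\subseteq\Omega_{L_S/L}$ is therefore spanned by $\de\calO$, and its reduction is $\Omega_{k_S/k_\emptyset}$. It extends $v$ to differential forms, with $v(\de\varphi)\geq v(\varphi)$. With $\de x_T=\bigwedge_{i\in T}\de x_i$, put
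\begin{gather*}
H(T)=H_v(T)=v(\de x_T),\qquad A(v)=H(S),\qquad H(T\mid U)=H(T\cup U)-H(U),\\
I(T;T'\mid U)=H(T\cup T'\mid U)-H(T\mid U)-H(T'\mid U)
\end{gather*}
for disjoint $T,T',U$. We omit $U$ when it is empty. Choosing $z$ compatibly with the subfields shows:
\begin{enumerate}[label=(V\arabic*),series=V]
\item\label{V-chain} $H(T)$ depends only on the restriction of $v$ to $L(x_T)$, and $H(-\mid U)$ is the function $H$ of $v$ viewed over $L_U$.
\item\label{V-indep} $I(T;T'\mid U)\geq0$, with equality if and only if $k_{T\cup U}$ and $k_{T'\cup U}$ are algebraically independent over $k_U$. In that case they are linearly disjoint, as $k_U$ is algebraically closed.
\item\label{V-ultra} $I(i;l)\geq\min\{I(i;j),I(j;l)\}$.
\end{enumerate}
For \ref{V-ultra}, note that $I(i;j)=v(\omega_i\wedge\omega_j)$ with $\omega_i=t^{-H(i)}\de x_i$, and complete $\omega_j$ to a basis of the lattice.

\smallskip
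\noindent\emph{Discs and thickenings.}
A point in one variable is a box, of depth $H(i)=\max_{c\in L}v(x_i-c)$. Its possible centers form its \emph{disc}. In general, $v$ is given over $L_{S\minus i}$ by a disc of depth $\rho_i(v)=H(i\mid S\minus i)$.
\begin{enumerate}[resume*=V]
\item\label{V-lead} If $P$ has degree $d$ in $x_i$, with leading coefficient $P^+$, then $v(P)\leq v(P^+)+d\rho_i(v)$. Equality holds if and only if all roots of $P$ lie in the disc. By iteration, square-free polynomials satisfy
\[
v(\varphi)\leq v(\varphi_T)+H(T\mid S\minus T).
\]
\item\label{V-box} By \ref{V-indep}, $H(i)\leq H(i\mid U)\leq\rho_i(v)$. So if $c\in L^S$ and $\rho_i(v)\leq r_i\leq v(x_i-c_i)$ for all $i$, then $v$ is the box with center $c$ and depths $r$.
\end{enumerate}
The \emph{thickening} of $v$ in direction $i$ to depth $r$ is the point
\[
P\longmapsto\min_{l\geq0}\big(v(\partial_i^lP)+lr\big).
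\]
It equals $v$ if $r\geq\rho_i(v)$. If $r=\rho_i(v)-u$ with $u>0$, it replaces the disc by the concentric one of depth $r$, and we speak of thickening \emph{by $u$}. This lowers $A$ by $u$, and it lowers the value of a square-free polynomial by at most $u$. Thickenings commute with each other and with restriction to fewer variables.

\smallskip
\noindent\emph{Split points.}
A point over $L_0$ is \emph{split} if $v(\sum_at^a\varphi^{(a)})=\min_a(a+v(\varphi^{(a)}))$ for all finite sums with $\varphi^{(a)}\in\CC[S]$. Restrictions and thickenings of split points are split. Let $G$ be a prime divisor over $\CC^S$ and $\beta\in\QQ_{>0}$. The Gauss extension $v$ of $\beta\ord_G$ to $L_0(x_S)$ is a split point, and $A(v)$ is $\beta$ times the log discrepancy of $G$. To see this, take $z_1=y/t^\beta$ for a local equation $y$ of $G$, and let the other $z_i$ restrict to coordinates on $G$.

\section{Deletion-Contraction Ideals}\label{sec-DC}

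Let $f$ and $p$ be as in Theorem \ref{thm-formula}. The closure $D$ of $\Var(f)$ in $X=(\PP^1)^E$ is an irreducible divisor of degree $\mathbf 1=(1,\dots,1)$. For $q\in X$, let $\Lambda_e(q)\simeq\PP^1$ be the line through $q$ in direction $e$. The polynomials $f_{\setminus e}$ and $f_{/e}$ are coprime and vanish at $p$. So Theorem \ref{thm-CDMO} and the properness of $\PP^1$ give
\begin{equation}\label{eqn-line}
\lct_p(f_{\setminus e},f_{/e})=\min\Big\{2,\min_{q\in\Lambda_e(p)}\me_q(D)\Big\}\leq\min\{2,\me_p(f)\}.
\end{equation}
We must find a line through $p$ that carries no worse point than $p$.

\begin{lemma}\label{lem-line}
Let $\calI\subseteq\calO_X$ be an ideal whose zero set $Z$ has codimension at least two. Suppose that $H^j(X,\calI(\mathbf d))=0$ for all $j>0$ and $\mathbf d\in\NN^E$. Then for each $p\notin Z$ there is an $e$ with $\Lambda_e(p)\cap Z=\emptyset$.
\end{lemma}

\begin{proof}
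Write $\mathbf 1_e$ for the unit vectors, and put $\Gamma=H^0(\calI(\mathbf 1))$ and $\Gamma_e=H^0(\calI(\mathbf 1-\mathbf 1_e))$. For $q\notin Z$, let $\ell_e\in H^0(\calO_X(\mathbf 1_e))$ be nonzero and vanish at $q$. The Koszul resolution of the point $q$ on the $\ell_e$ stays exact after tensoring with $\calI(\mathbf 1)$: near $q$ the ideal is trivial, and elsewhere the complex is locally split. All its terms are then acyclic, so
\[
\bigoplus_e\Gamma_e\xrightarrow{\ (\ell_e)\ }\Gamma\longrightarrow\CC\longrightarrow0
\]
is exact, where the second map is evaluation at $q$.

Fix $i\in E$ and take $q$ general, so that $\Lambda_i(q)$ misses $Z$. The same argument for the Koszul resolution of $\Lambda_i(q)$, tensored with $\calI(\mathbf 1-\mathbf 1_i)$, yields an element of $\Gamma_i$ that does not vanish at $q$. Consequently $\Gamma=\sum_e\Gamma_e\cdot H^0(\calO_X(\mathbf 1_e))$.

Now take $q=p$. Some element of $\Gamma$ does not vanish at $p$, and hence the same is true for some $\Gamma_e$. Elements of $\Gamma_e$ are constant along $\Lambda_e(p)$, so this line misses $Z$.
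\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-formula}.(a)]
In each standard chart, $D$ is empty or cut out by an irreducible square-free polynomial. So $D$ has rational singularities by \cite[Thm.~1.1]{BMW}, and $(X,D)$ is log canonical. Put $Z=\{q\mid\me_q(D)<\min\{2,\me_p(f)\}\}$. This set lies in the singular locus of $D$ and misses $p$. Since $\me_q(D)$ takes finitely many values, $Z$ is the zero set of $I_1(\tau D)$ for a suitable rational $\tau\in(0,1)$. Theorem \ref{thm-Hodge}.(b) with $\mathcal L=\calO_X(\mathbf 1+\mathbf d)$ gives the vanishing required in Lemma \ref{lem-line}. For the resulting $e$, equality holds in \eqref{eqn-line}.
\end{proof}

\section{The Multiplicity Bound}\label{sec-bound}

For $d=1$, the first assertion of the next lemma is the log canonicity of square-free polynomials, compare \cite{BMW}.

\begin{lemma}\label{lem-degree}
Let $v$ be a point over $L_0$ in the variables $S$ with all $v(x_i)\geq0$. Let $0\neq P\in\CC[S]$ have degree at most $d$ in each variable. Then $v(P)\leq d\,A(v)$.

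If $v(P)=d\,A(v)>0$, then there are $j\in S$ and an irreducible $\gamma\in\CC[S]$, of degree one in $x_j$ and with $v(\gamma)>0$, such that $P/\gamma^d\in\CC[S\minus j]$.
\end{lemma}

\begin{proof}
All depths are nonnegative, so the inequality follows from \ref{V-lead} by induction on $|S|$.

Suppose $v(P)=d\,A(v)>0$. By \ref{V-box}, $A(v)\leq\sum_j\rho_j(v)$, so $\rho=\rho_j(v)>0$ for some $j$. Equality forces three things: $P$ has degree $d$ in $x_j$; its leading coefficient has $v(P^+)=d\,H(S\minus j)$; all its roots lie in the disc. The mean $\xi\in\CC(x_{S\minus j})$ of the roots then lies in the disc as well. Thus
\[
P=P^+\sum_l\sigma_l(x_j-\xi)^{d-l}\qquad\text{with }v(\sigma_l)\geq l\rho .
\]
Now $(P^+)^l\sigma_l$ is a form of degree $l$ in the coefficients of $P$ with respect to $x_j$. So it lies in $\CC[S\minus j]$ and has degree at most $ld$ in each variable. For $l\geq1$ its value exceeds $ld\,H(S\minus j)$, so it is zero. Let $\gamma$ be the primitive multiple of $x_j-\xi$. Then $v(\gamma)\geq\rho$, and Gauss' lemma finishes the proof.
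\end{proof}

\subsection{The Inequality}\label{subsec-ineq}

Let $f,p,m$ be as in Theorem \ref{thm-bound}. We may assume that $p=0$ and that every variable occurs in $f$. We use the Rayleigh differences, familiar from the theory of stable polynomials \cite{Branden}:
\[
\Delta_{ij}=f_if_j-ff_{ij}\in\CC[E\minus ij].
\]
They have degree at most two in each variable. They are nonzero, since the irreducible polynomial $f$ divides neither $f_i$ nor $f_j$.

\begin{proof}[Proof of the inequality in Theorem \ref{thm-bound}]
Choose $B$ with $|B|=m$ and $f_B(0)\neq0$. Fix $e\in B$ and put $B'=B\minus e$. Take a divisor over $\CC^{E\minus e}$, with center containing $0$, that computes $\lct_0(f_{\setminus e},f_{/e})$. Let $v$ be the split point attached to its product with the $x_e$-line. Then $\rho_e(v)=0$ and $v(f_B)=v(f_{B'})=0$. Put
\[
N=v(f)=\min\{v(f_{\setminus e}),v(f_{/e})\}>0,\qquad\delta=A(v)-N\geq0 .
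\]
The threshold is $1+\delta/N$. By \eqref{eqn-line} it suffices to show $N\leq m\delta$.

For rational $r\geq0$, let $v_r$ be the thickening of $v$ to depth $r$ in all directions of $B'$. Then
\begin{equation}\label{eqn-Nr}
N(r):=v_r(f)=\min_{S\subseteq B'}\big(v(f_S)+r|S|\big)\leq(m-1)r .
\end{equation}
This function is concave and piecewise linear, and it equals $N$ for $r\gg0$. Thickening does not increase the difference between $A$ and the value of $f$. So $\delta(r):=A(v_r)-N(r)$ is nondecreasing and at most $\delta$.

Suppose that a set $S$ attaining the minimum in \eqref{eqn-Nr} contains $i\neq j$. Then $v_r(f_{ij})\leq N(r)-2r$, and \ref{V-lead} gives $H_{v_r}(E\minus ij)\leq A(v_r)-2r$. A derivative in a direction of $B'$ lowers $v_r$ by at most $r$. With Lemma \ref{lem-degree} we get
\begin{equation}\label{eqn-two}
2N(r)-2r\leq v_r(\Delta_{ij})\leq2A(v_r)-4r,\qquad\text{so}\quad r\leq\delta(r)\leq\delta .
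\end{equation}
Suppose only that $S$ contains some $j$. Then $H_{v_r}(E\minus ej)\leq H_{v_r}(E\minus j)\leq A(v_r)-r$. Since $\partial_e$ does not lower $v_r$,
\[
2N(r)-r\leq v_r(\Delta_{ej})\leq2A(v_r)-2r,\qquad\text{so}\quad r\leq2\delta .
\]
Hence $N(r)$ has slope at most $1$ for $r>\delta$ and slope $0$ for $r>2\delta$. Therefore $N\leq N(\delta)+\delta\leq m\delta$.
\end{proof}

\subsection{The Case of Equality}

By \eqref{eqn-upper} and the inequality just proved, the locus of multiplicity at least $m$ has codimension at least $m+1$ at $p$. If the codimension is $m+1$, then $\me_p(f)=1+1/m$. It remains to prove the converse.

\begin{proof}[End of the proof of Theorem \ref{thm-bound}]
Assume $\me_0(f)=1+1/m$, and keep the notation of Subsection \ref{subsec-ineq}. Then $N=m\delta$ and $N(\delta)=(m-1)\delta$, and $N(r)$ has slope $1$ on $(\delta,2\delta)$. Put $w=v_\delta$ and $R=E\minus B$.

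\emph{Step 1: Coordinates.}
For $i\in B$ let $z_i=f_{B\minus i}/f_B\in x_i+\CC(x_R)$. Together with $x_R$ these are local coordinates centered at $0$. Write
\[
f=f_B\sum_{S\subseteq B}\mu_Sz^S,\qquad\mu_S\in\CC(x_R).
\]
Then $\mu_B=1$ and $\mu_{B\minus i}=0$. Substitution shows that $P_S=f_B^{\,m-|S|}\mu_S$ is a form of degree $m-|S|$ in the coefficients of $f$ with respect to $x_B$. So $P_S\in\CC[R]$ has degree at most $m-|S|$ in each variable.

For $i\in B'$ we have $w(z_i)\geq N(\delta)-(m-2)\delta=\delta$. By \ref{V-box}, $w$ is the box over $L_R$ with coordinates $z_e$ and $X_i=z_i/t^\delta$, $i\in B'$. In particular,
\begin{equation}\label{eqn-HR}
H_v(R)=A(w)-(m-1)\delta\leq\delta .
\end{equation}

\emph{Step 2: $v(\mu_S)\geq(m-|S|)\delta$ for all $S$.}
If $e\in S$, this follows from $w(f)=(m-1)\delta$. For the other $S$ we need $w(h)\geq m\delta$, where
\[
h=f-z_ef_e=f_B\sum_{S\subseteq B'}\mu_Sz^S .
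\]
We know that $v(h)\geq m\delta$ and $v(f_e)\geq m\delta$. If $m=2$, then $h\in\CC(x_R)$ and we are done. So let $m\geq3$.

At $r=\delta$ the set $B'$ attains the minimum in \eqref{eqn-Nr}. So \eqref{eqn-two} consists of equalities, for all $i\neq j$ in $B'$. This has two consequences. First, $\delta(r)=\delta$ for all $r\geq\delta$. Second, the reduction $\bar f$ of $f$ on the box $w$ has a nonzero Rayleigh difference for each pair in $B'$.

Take $r\in(\delta,2\delta)$. Some singleton $\{j\}$ attains the minimum in \eqref{eqn-Nr}, so $\rho_j(v_r)=r$. Also $A(v_r)=A(w)+r-\delta$. Thickening $v_r$ to depth $\delta$ in direction $j$ alone therefore already yields $w$. So the $v_r$-residues of the $X_i$ with $i\in B'\minus j$ are algebraically independent over $k_R$. The same holds for $v$: since $r>\delta$, a polynomial in these $X_i$ with integral coefficients and positive value under $v$ has positive value under $v_r$. As $v(f_e)>w(f_e)=(m-1)\delta$, the relations among the $v$-residues of all $X_i$, $i\in B'$, are generated by one irreducible polynomial $\gamma$, which divides the reduction of $f_e$.

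Suppose $w(h)<m\delta$. Then $\gamma$ also divides the reduction of $h$, and so it divides $\bar f$. Rayleigh differences vanish for variables in different factors, so $\gamma$ involves every $X_i$. The reductions of $f_e$ and $h$ are square-free, so both are scalar multiples of $\gamma$. But $X^{B'}$ occurs in the first and not in the second, a contradiction.

\emph{Step 3: Conclusion.}
Since $f$ is irreducible, $\mu_S\neq0$ for some $S\neq B$. Let $P$ be the product of the $P_S$ over all such $S$, and let $d$ be the sum of the corresponding numbers $m-|S|$. By Step 2, $v(P)\geq d\delta$. By \eqref{eqn-HR} we are in the case of equality of Lemma \ref{lem-degree}. Comparing degrees in the variable provided by that lemma, we find a nonzero $\psi\in\CC[R]$ with $v(\psi)>0$ such that $\psi^{m-|S|}$ divides $P_S$ for every $S$. The center of $v$ contains $0$, so $\psi(0)=0$. Near $0$ we now have $f\in(z_B,\psi)^m$, and the ideal $(z_B,\psi)$ has codimension $m+1$.
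\end{proof}

\section{Thresholds Below $3/2$}\label{sec-laminar}

The formula in Theorem \ref{thm-formula}.(b) follows from part (a) and the next theorem, whose proof occupies this section.

\begin{theorem}\label{thm-ideal}
Let $\Phi\subseteq V_E$ be a nonempty finite set of nonzero polynomials vanishing at $p$. Then $\lct_p(\Phi)\leq\lambda_p(\Phi)$, with equality if $\lct_p(\Phi)<3/2$.
\end{theorem}

We take $p=0$ and write $v(\Phi)=\min_{\varphi\in\Phi}v(\varphi)$.

\subsection{Rigid Points}

\begin{definition}
Let $\Phi$ be a finite set of nonzero square-free polynomials over a ground field $L$. A point $v$ over $L$ is \emph{admissible} if $v(x_i)\geq1$ for all $i$. An admissible point $v$ is \emph{rigid} if there is no admissible point $w$ with
\[
A(w)<A(v)\qquad\text{and}\qquad A(v)-A(w)\geq\tfrac32\big(v(\Phi)-w(\Phi)\big).
\]
\end{definition}

By \ref{V-chain}, a rigid point remains rigid when viewed over any $L_U$.

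\begin{lemma}\label{lem-exist}
If $\lct_0(\Phi)<\alpha<3/2$ with $\alpha\in\QQ$, then there is a rigid split point $v$ over $L_0$ with $A(v)<\alpha\,v(\Phi)$.
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the ideal of the origin. Take a log resolution of $(\Phi)\cdot\mathfrak m$, with divisors $G_i$ of log discrepancy $A_i$. For an admissible point $w$, let $y_i$ be local equations of those $G_i$ that contain its center, and put $\beta_i=w(y_i)$. Since $w(\de y_i/y_i)\geq0$,
\[
w(\Phi)=\sum\beta_i\ord_{G_i}(\Phi),\qquad w(\mathfrak m)=\sum\beta_i\ord_{G_i}(\mathfrak m)\geq1,\qquad A(w)\geq\sum\beta_iA_i .
\]
The last inequality is an equality for the split point attached to the monomial valuation with rational weights $\beta$. So, for $N\in\NN$, minimizing
\[
A(w)-\alpha\min\{w(\Phi),N\}
\]
over admissible $w$ means minimizing a rational piecewise linear function of $\beta$ on finitely many rational polyhedra. This function tends to $\infty$ with $\beta$, so the minimum is attained at a split point $v$. It is rigid because $\alpha<3/2$.

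Some $G_1$ with $A_1<\alpha\ord_{G_1}(\Phi)$ meets or equals a component $G_2$ of the fiber over $0$. Taking $\beta_2\geq1$ and $\beta_1$ large shows that the minimum is negative for $N\gg0$.
\end{proof}

We now describe the deformation that is used to contradict rigidity. Let $v$ be a point over $L$ in variables $T$, with $|T|\geq2$. Let $b$ be the box, with coordinates $X_i$, that agrees with $v$ on each $L(x_i)$. We say that $v$ is \emph{simple of height $u>0$} if
\[
H_v(S)=H_b(S)\ \text{ for }S\subsetneq T,\qquad A(v)=A(b)+u .
\]
By \ref{V-indep}, the $v$-residues of the $X_i$ then satisfy a single irreducible \emph{relation} $\gamma$, and $\gamma$ involves every $X_i$. Thickening $v$ by $u$ in any direction gives $b$. So for nonzero square-free $\varphi$:
\begin{equation}\label{eqn-simple}
\begin{gathered}
b(\varphi)\leq v(\varphi)\leq b(\varphi)+u,\quad\text{and}\\
v(\varphi)=b(\varphi)\text{ unless the reduction of $\varphi$ is a scalar multiple of $\gamma$.}
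\end{gathered}
\end{equation}
Let $b^\eps$ be the box obtained from $b$ by lowering all depths by $\eps$.

\begin{lemma}\label{lem-simple}
Let $v$ be rigid and simple of height $u$. Suppose that all depths of $b$ exceed $1$, and put $d=\deg\gamma$.
\begin{enumerate}[label=(\alph*)]
\item Some $g\in\Phi$ has $v(g)=b(g)+u$. In particular, $\gamma$ is square-free.
\item Let $\ell\geq d$. Suppose that each $\varphi\in\Phi$ can be written as $cg+\varphi'$ with $c\in L$, where $v(\varphi')=b(\varphi')$ and $b^\eps(\varphi')\geq b(\varphi')-\ell\eps$ for small $\eps>0$. Then $\ell>2(|T|-d)$.
\item We have $d>|T|/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $j\in T$. If no such $g$ exists, then $v(\varphi)<v(\varphi_j)+\rho_j(v)$ for all $\varphi\in\Phi$. A slight thickening in direction $j$ then lowers $A$ without changing $v(\Phi)$.

(b) First, $v(\varphi)=\min\{v(cg),b(\varphi')\}$. Otherwise $v(cg)=b(\varphi')<v(\varphi)$, so that $b(\varphi)=v(cg)-u<v(\varphi)-u$, against \eqref{eqn-simple}.

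For small $\eps$ we have $b^\eps(g)=b(g)-d\eps$, and the reduction of $g$ on $b^\eps$ is a multiple of the top degree part of $\gamma$. It involves some $X_j$. So the root of $g$ as a polynomial in $x_j$ lies in the disc of $b^\eps$ in direction $j$. Shrink this disc about that root, increasing its depth by $u-(\ell-d)\eps>0$. The result is an admissible point $w\geq b^\eps$ with
\[
w(g)=v(g)-\ell\eps,\qquad A(w)=A(v)-(|T|+\ell-d)\eps .
\]
Hence $w(\Phi)\geq v(\Phi)-\ell\eps$, and rigidity gives $|T|+\ell-d<3\ell/2$.

(c) Fix a monomial of $\gamma$. Given $\varphi$, choose $c$ so that this monomial in the $X_i$ does not occur in $\varphi'=\varphi-cg$. By \eqref{eqn-simple}, part (b) applies with $\ell=|T|$.
\end{proof}

The opposite bound on $d$ will come from the following elementary fact.

\begin{lemma}\label{lem-two}
Let $\varphi\neq0$ be square-free in $n$ variables over a field of characteristic zero.
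\begin{enumerate}[label=(\alph*)]
\item If $q,q'$ differ in every coordinate, then $\mult_q\varphi+\mult_{q'}\varphi\leq n$.
\item If $\sum_j\eta_j\partial_j\varphi=0$ for nonzero constants $\eta_1,\dots,\eta_n$, then $\deg\varphi\leq n/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand $\varphi$ in the basis $\prod_{j\in B}(x_j-q_j)\prod_{j\notin B}(x_j-q'_j)$. The two multiplicities are $\min|B|$ and $n-\max|B|$, taken over the sets $B$ that occur. This gives (a). In (b), the top degree part of $\varphi$ is invariant under translation by $\eta$. So it has multiplicity $\deg\varphi$ at both $0$ and $\eta$.
\end{proof}

\subsection{Laminarity of Rigid Points}

Two sets \emph{cross} if they meet and neither contains the other. A set function $H$ with $H(\emptyset)=0$ can be written uniquely as $H(S)=\sum_{\emptyset\neq T\subseteq S}u_T$. We call $H$ \emph{laminar} if $u_T\geq0$ whenever $|T|\geq2$, and no two sets with nonzero coefficients cross. The sets with $|T|\geq2$ and $u_T>0$ are its \emph{blocks}. A point $v$ is \emph{laminar} if $H_v$ is.

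\begin{lemma}\label{lem-numerical}
Let $v$ be a point in variables $R$ with $|R|\geq3$, and suppose that $H(-\mid j)$ is laminar for every $j\in R$. Put $a=\min_{i\neq j}I(i;j)\geq0$. Then there is a laminar function $H'$ with
\[
H(S)=a(|S|-1)+H'(S)\qquad\text{for all }S\neq\emptyset .
\]
\end{lemma}

\begin{proof}
Define $H'$ by this formula and let $u_T$ be its coefficients. The numbers $u_{ij}=I(i;j)-a$ are nonnegative, and one of them is zero. By \ref{V-ultra}, $u_{ij},u_{jl}>0$ implies $u_{il}>0$. For each $j$, the function $S\mapsto H(S\mid j)-a|S|$ on subsets of $R\minus j$ is laminar, with coefficients $u^j_T=u_T+u_{T\cup j}$.

Suppose $u_T<0$ for some $T$ with $|T|\geq3$, and choose $|T|$ minimal. Then $u_{T\minus i}\geq-u_T>0$ for all $i\in T$. If $|T|\geq4$, fix $j\in T$. For all $i\in T\minus j$ we get $u^j_{T\minus ij}>0$, and these sets cross, a contradiction. If $T=\{1,2,3\}$, then $u_{12},u_{13}>0$. For $j\notin T$, one of $u^j_{12}$ and $u^j_{13}$ vanishes, say the first. Then $u_{12j}<0$, and so $u_{1j}>0$. By transitivity all $u_{ij}$ are positive, again a contradiction. Thus $u_T\geq0$ for $|T|\geq2$.

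Suppose that two blocks $T,T'$ cross. For no $j$ can $T\minus j$ and $T'\minus j$ cross, as both would have positive coefficient in $u^j$. This forces $R=\{i,j,l\}$ with $T=\{i,j\}$ and $T'=\{j,l\}$. But then all three pairs have positive coefficient.
\end{proof}

\begin{proposition}\label{prop-rigid}
Rigid points are laminar.
\end{proposition}

\begin{proof}
Let $v$ be rigid over $L$ in the variables $R$. We use induction on $n=|R|$; the case $n\leq2$ is \ref{V-indep}. For $n\geq3$ the inductive hypothesis lets us apply Lemma \ref{lem-numerical}. We assume $a>0$ and derive a contradiction.

Let $y_j$ be the coordinates of the box that agrees with $v$ on each $L(x_j)$. Its depths are at least $1$. From now on we compute $H$, derivatives and depths in the coordinates $y_j$. Then $H(j)=0$, and the coefficients $u_T$ of $H'$ with $|T|\geq2$ are unchanged. A positive depth in $y_j$ is a depth greater than $1$ in $x_j$.

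If $H'$ has a block other than $R$, let $T$ be a minimal block and pick an element $1\in R\minus T$. Otherwise pick any $1\in R$ and put $T=R\minus1$. In both cases $u_{1j}=0$, that is $H(j\mid1)=a$, for all $j\in T$. So over $L_1$ we can write
\[
y_j=c_j+t^aX_j\qquad(j\in T),
\]
where $c_j\in L_1$ and the residue $\bar X_j$ is transcendental over $k_1$. The derivation $\theta=\de/\de y_1$ of $L_1/L$ does not decrease $v$. With $\eta_j=\theta(c_j)$ we have
\begin{equation}\label{eqn-dy}
\de y_j=\eta_j\,\de y_1+t^a\,\de X_j .
\end{equation}
Since $v(\de y_j)=0$, the residue $\bar\eta_j\in k_1$ is nonzero.

\medskip
\emph{Case 1: $T$ is a block.}
For $S\subseteq T$, both $H(S\mid1)$ and $H(S\mid R\minus T)$ equal $a|S|$ if $S\neq T$, and both exceed $a|S|$ if $S=T$. So the $\bar X_j$ satisfy a single irreducible relation $\gamma$ over $k_1$. Moreover $v$ is simple over $L_{R\minus T}$, with the same relation $\gamma$, because $k_1$ is algebraically closed. By Lemma \ref{lem-simple}, $\gamma$ is square-free and $\deg\gamma>|T|/2$.

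On the other hand, \eqref{eqn-dy} gives, with alternating signs,
\[
\de y_T=t^{a(|T|-1)}\Big(\de y_1\wedge\sum_{j\in T}\pm\eta_j\,\de X_{T\minus j}+t^a\,\de X_T\Big).
\]
As $H(T)=a(|T|-1)+u_T$ with $u_T>0$, the form in parentheses reduces to zero. Hence $\sum_j\pm\bar\eta_j\,\de\bar X_{T\minus j}=0$ as a differential form over $k_1$. On the hypersurface $\Var(\gamma)$ we have $\pm\de\bar X_{T\minus j}=\partial_j\gamma\cdot\omega$, where $\omega\neq0$ is the Poincar\'e residue form. So $\sum_j\bar\eta_j\partial_j\gamma$ vanishes on $\Var(\gamma)$, and it is zero for degree reasons. Lemma \ref{lem-two}.(b) gives $\deg\gamma\leq|T|/2$, a contradiction.

\medskip
In the remaining cases $T=R\minus1$. We first make an estimate that serves both. Put $c_1=y_1$ and $\eta_1=1$. For $0<s\leq a$, let $b_s$ be the box over $L_1$ in the variables $T$, with center $(c_j)_{j\in T}$ and all depths equal to $s$. For a square-free $\varphi\neq0$ \emph{with coefficients in $L$}, put
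\[
N_\varphi(s)=\min_{B\subseteq R}\big(v(\varphi_B(c))+s|B|\big).
\]
Let $Q_{\varphi,s}\in k_1[Z_R]$ be the reduction of $t^{-N_\varphi(s)}\varphi(c+t^sZ)$. We have $\sum_{j\notin B}\eta_j\varphi_{B\cup j}(c)=\theta(\varphi_B(c))$, and this has value at least $v(\varphi_B(c))$. Therefore
\begin{equation}\label{eqn-translation}
\sum_{j\in R}\bar\eta_j\,\partial_jQ_{\varphi,s}=0 .
\end{equation}
So $Q_{\varphi,s}$ is determined by its restriction to $Z_1=0$, and the two have the same degree. In particular $b_s(\varphi)=N_\varphi(s)$, and this restriction is the reduction of $\varphi$ on $b_s$. The left slope of the concave function $N_\varphi$ at $s$ is $\deg Q_{\varphi,s}$, which is at most $n/2$ by Lemma \ref{lem-two}.(b). Hence
\begin{equation}\label{eqn-half}
b_{a-\eps}(\varphi)\geq b_a(\varphi)-\lfloor n/2\rfloor\eps .
\end{equation}

\medskip
\emph{Case 2: There are no blocks.}
Then $v=b_a$ over $L_1$. Passing to $b_{a-\eps}$ lowers $A$ by $(n-1)\eps$. Since $n-1\geq\frac32\lfloor n/2\rfloor$ for $n\geq3$, the estimate \eqref{eqn-half} contradicts rigidity.

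\medskip
\emph{Case 3: $R$ is the only block.}
Then $v$ is simple over $L_1$, with box $b_a$. Let $\gamma$, $d$ and $g$ be as in Lemma \ref{lem-simple}. That lemma gives $d>(n-1)/2$, while $d=\deg Q_{g,a}\leq n/2$. So $n=2d$, and $n\geq4$.

For $\varphi$ over $L$, let $\varphi^0\in k_\emptyset[y]$ be its reduction on the box with coordinates $y$. We claim:
\begin{equation}\label{eqn-claim}
v(\varphi)>b_a(\varphi)\quad\Longrightarrow\quad\varphi^0\text{ is a scalar multiple of }g^0 .
\end{equation}
Scale $\varphi$ and $g$ so that $N_\varphi(0)=N_g(0)=0$. By \eqref{eqn-simple} and \eqref{eqn-translation}, $Q_{\varphi,a}=\kappa\,Q_{g,a}$ for some $\kappa\in k_1^\times$. So $N_\varphi$ has left slope $d$ at $a$. It is concave with slopes at most $d$, so $N_\varphi(a)=da$. This means that $\varphi^0$ has multiplicity $d$ at the point $\bar c\in k_1^R$, and that its tangent cone there is the degree $d$ part of $Q_{\varphi,a}$. The same holds for $g$. Thus $\varphi^0-\kappa g^0$ has multiplicity greater than $d$ at $\bar c$.

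Let $q\in k_\emptyset^R$ be a specialization of $\bar c$. Both $\varphi^0$ and $g^0$ have multiplicity at least $d$ at $q$. Each $\bar c_j=\bar y_j$ is transcendental over $k_\emptyset$, so $q$ and $\bar c$ differ in every coordinate. Lemma \ref{lem-two}.(a) gives $\varphi^0=\kappa g^0$, which proves \eqref{eqn-claim}.

Fix a monomial in $y$ that occurs in $g^0$. Subtracting from $\varphi\in\Phi$ a suitable $L$-multiple of $g$ gives a polynomial $\varphi'$ over $L$ in which this monomial does not occur. By \eqref{eqn-claim}, $v(\varphi')=b_a(\varphi')$. By \eqref{eqn-half}, Lemma \ref{lem-simple}.(b) applies with $\ell=d$. It yields $n/2>n-2$, contradicting $n\geq4$.
\end{proof}

\subsection{From Laminar Points to Laminar Weights}

\begin{proposition}\label{prop-weight}
Let $v$ be a laminar split point in the variables $S$, with all $v(x_i)>0$. Then $v|_{V_S}$ is a laminar weight of cost at most $A(v)$.
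\end{proposition}

\begin{proof}
We use induction on $|S|$. If $S=\{i\}$, splitness gives $v(x_i)=A(v)$, and we raise $x_i$ by this amount. Let $|S|\geq2$, and let $u_T$ be the coefficients of $H_v$. For any split point, if $\varphi$ runs through an adapted basis, then the residues of the elements $t^{-v(\varphi)}\varphi$ are linearly independent over $\CC$.

\emph{Case 1: $u_S=0$.}
Let $S'$ be a maximal block, or a singleton if there are no blocks. Then $I(S';S\minus S')=0$, so $k_{S'}$ and $k_{S\minus S'}$ are linearly disjoint over $\CC$. Hence $v|_{V_S}$ is the tensor product of the restrictions to $V_{S'}$ and $V_{S\minus S'}$. The inductive hypothesis applies to both, and $A(v)=H(S')+H(S\minus S')$.

\emph{Case 2: $u=u_S>0$.}
Let $v'$ be the thickening of $v$ by $u$ in some direction $i$. For $j\neq i$ we have $I(i;j\mid S\minus ij)\geq u$, that is, $\rho_i(v)-u\geq H(i\mid S\minus ij)$. So $v'$ agrees with $v$ on every proper subset of the variables. Thus $H_{v'}$ has the same coefficients as $H_v$, except that $u_S$ is replaced by $0$. In particular $\rho_j(v')=\rho_j(v)-u$ for all $j$. Since thickenings commute, $v'$ does not depend on $i$.

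By Case 1, $v'|_{V_S}$ is laminar of cost at most $A(v)-u$. Choose a basis of $V_S$ adapted to both $v$ and $v'$. On it, $0\leq v-v'\leq u$. It suffices to show that $v>v'$ on at most one basis vector. Such a vector vanishes at $0$, and raising it by at most $u$ turns $v'$ into $v$.

Suppose there are two such basis vectors $\varphi$ and $\psi$. Scale them by powers of $t$ to have $v'$-value $0$, and let $\zeta$ be the $v'$-residue of $\psi/\varphi$. Then $\zeta\notin\CC$. Let $k'_U$ denote the residue fields for $v'$. We show by induction on $|P|$ that $\zeta\in k'_{S\minus P}$ for every $P\subseteq S$ with $|P|\geq2$. For $P=S$ this is a contradiction.

Let $|P|=2$. Over $L_{S\minus P}$ the point $v$ is simple, with box $b\leq v'\leq v$ and relation $\gamma$. By \eqref{eqn-simple}, $\varphi$ reduces to a multiple of $\gamma$. Choose $c\in L_{S\minus P}$ so that a fixed monomial of $\gamma$ does not occur in $\psi-c\varphi$. By \eqref{eqn-simple} again,
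\[
v'(\psi-c\varphi)=v(\psi-c\varphi)>\min\{v'(\psi),v'(c\varphi)\}.
\]
So $\zeta$ is the residue of $c$, as desired.

Let $|P|\geq3$. For $i\neq j$ in $P$, the number $I(i;j\mid S\minus P)$ for $v'$ is the sum of the $u_T$ with $T\cap P=\{i,j\}$. Blocks do not cross, so it vanishes for some pair $i,j$. By the inductive hypothesis and \ref{V-indep},
\[
\zeta\in k'_{(S\minus P)\cup i}\cap k'_{(S\minus P)\cup j}=k'_{S\minus P}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ideal}]
Let $F$ be a laminar weight of cost $c$. After scaling, all raises in its construction are by integers. Fix $M\gg0$. Following the construction of $F$, we build an irreducible closed set $C$ of $M$-jets with three properties: it contains the zero jet; it has codimension at most $c$; every square-free $\varphi\neq0$ vanishes to order at least $F(\varphi)$ along each jet in $C$. For rule (i) take all jets, and for rule (ii) take the product. For rule (iii), impose the vanishing of the next $u$ coefficients of $g$ along the jet, and take a component through the zero jet. Musta\c t\u a's formula \cite{Mustata} says that a component through the zero jet of the locus where $\Phi$ vanishes to order $N$ has codimension at least $N\lct_0(\Phi)$. So $c\geq F(\Phi)\lct_0(\Phi)$, and $\lct_0(\Phi)\leq\lambda_0(\Phi)$.

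Now let $\lct_0(\Phi)<\alpha<3/2$ with $\alpha\in\QQ$, and take $v$ from Lemma \ref{lem-exist}. By Propositions \ref{prop-rigid} and \ref{prop-weight}, $\lambda_0(\Phi)\leq A(v)/v(\Phi)<\alpha$. Let $\alpha$ decrease to $\lct_0(\Phi)$.
\end{proof}

\section{Matroidal Polynomials and Feynman Integrands}\label{sec-matroids}

\subsection{Sharp Bounds}

We refer to \cite{BW} for the classes in Corollary \ref{cor-main}. Recall that a \emph{matroid support polynomial} on $\matM$ is a sum $\sum c_Bx^B$ over the bases of $\matM$ with all $c_B\neq0$. A \emph{Feynman integrand} has the form
\[
\Feyn=\zeta_\matN\cdot(1+\Delta)+\xi_\matM .
\]
Here $\Delta=\Delta^E_{\boldsymbol m}$ is a linear form, $\matN$ is a quotient of $\matM$ of rank one less, and $\zeta_\matN$ and $\xi_\matM$ are matroid support polynomials.

\begin{proof}[Proof of Corollary \ref{cor-main}]
The polynomials in (a) and (b) are square-free and irreducible \cite[\S2.2, \S5.2]{BW}. An irreducible square-free polynomial in $n\geq2$ variables has multiplicity at most $n-1$ everywhere, so Theorem \ref{thm-bound} gives (a). In (b), homogeneity implies that the minimal exponent is attained at the origin. The points of multiplicity $r$ form the linear space of translations that fix the polynomial, and Theorem \ref{thm-bound} applies again. Circuits attain both bounds.

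For (c) we homogenize as in \cite{BMW}. The form $F=y\zeta_\matN+\xi_\matM$ is square-free of degree $r+1$. Since $\zeta_\matN$ is irreducible and involves every variable of $E$, it does not divide $\xi_\matM$. So $F$ is irreducible. Under the open immersion $(s,x)\mapsto(s(1+\Delta(x)),sx)$ of $\CC^\times\times\CC^E$, it pulls back to $s^{r+1}\Feyn$. Hence
\begin{equation}\label{eqn-Feyn}
\me_q(\Feyn)=\me_{(1+\Delta(q),q)}(F)\geq1+\frac1{r+1}.
\end{equation}
For sharpness, start with $\matU_{r,r+1}$ and the free matroid on $\{1,\dots,r+1\}$, and add to both an edge $0$ parallel to $1$. Take their basis polynomials and $\Delta=x_0$. Then $\Feyn$ is the polynomial of Example \ref{ex-circuit} with $m=r+1$, in the coordinates $1+x_0,\ x_0+x_1,\ x_2,\dots,x_{r+1}$.
\end{proof}

Through \eqref{eqn-Feyn}, Theorem \ref{thm-formula} applies to Feynman integrands as well. The argument only uses that $\xi_\matM$ is a nonzero square-free form of degree $r+1$. So it covers the Lee--Pomeransky polynomial of any Feynman diagram with $r\geq1$ loops, connected matroid, and nonzero momentum part of the second Symanzik polynomial. General kinematics are not needed.

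\subsection{Bounds from the Support}

The laminar exponent can be estimated without knowing the coefficients.

\begin{proposition}\label{prop-support}
Let $\Phi\subseteq V_S$ consist of nonzero forms of positive degree. Let $B$ be a random subset of $S$ such that $x^B$ always occurs in some member of $\Phi$. If $\Prob(|B\cap T|=d)\leq\vartheta$ for all $T\subseteq S$ and all $d\geq1$, then $\lambda_0(\Phi)\geq1/\vartheta$.
\end{proposition}

\begin{proof}
After scaling, a laminar weight $F$ of cost $c$ is built with $c$ raises by $1$, made on sets $T_1,\dots,T_c$. Let $\operatorname{in}(F^a)$ be the span of the lowest degree forms of the elements of $F^a$. The $k$-th raise enlarges just one of these spaces, by a single form of some degree $d_k\geq1$. Put $\nu(B)=\#\{k\mid |B\cap T_k|=d_k\}$.

We claim that $x^B$ occurs in no element of $\operatorname{in}(F^a)$ for $a>\nu(B)$. This property passes to tensor products, which commute with $\operatorname{in}$. A raise does not affect degrees other than $d_k$, and in degree $d_k$ the new $\operatorname{in}(F^a)$ lies in the old $\operatorname{in}(F^{a-1})$. The claim follows by induction. It gives $F(\Phi)\leq\nu(B)$, and taking expectations, $F(\Phi)\leq\vartheta c$.
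\end{proof}

By Theorem \ref{thm-formula}.(b) we obtain:

\begin{corollary}\label{cor-support}
Let $\matM$ be connected of rank at least two. Suppose that some random basis $B$ satisfies $\Prob(|B\cap T|=d)\leq\vartheta$ for all $T\subsetneq E$ and $d\geq1$. Then every matroid support polynomial on $\matM$ has $\me\geq\min\{3/2,1/\vartheta\}$.
\end{corollary}

\begin{example}[Uniform matroids]
If $2n/3\leq r<n$, then every matroid support polynomial on $\matU_{r,n}$ has $\me=n/r$, whatever its coefficients.

The upper bound is \eqref{eqn-upper}. For the lower bound take $B$ uniformly distributed. Put $c=n-r$, $s=|T|\geq1$ and $\pi_j=\Prob(|T\minus B|=j)$. We must show $\pi_j\leq r/n$ for all $j$. Passing to the complement of $T$, we may assume $s\leq n/2$. Clearly $\pi_0\leq r/n$, $\pi_s\leq c/n$ and $\pi_c\leq s/n$. For $0<j<\min\{s,c\}$, the ratio $\pi_{j-1}\pi_{j+1}/\pi_j^2$ is a product of four numbers of the form $l/(l+1)$ with $l\geq1$, so it is at least $1/16$. Hence $\pi_{j-1}+\pi_{j+1}\geq\pi_j/2$, and $\pi_j\leq2/3\leq r/n$.
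\end{example}

\begin{example}[The constant $3/2$ is optimal]\label{ex-sharp}
Consider the matroid support polynomial
\[
f=\sum_{1\leq i<j\leq5}(i-j)^2x_ix_j=\Big(\sum x_i\Big)\Big(\sum i^2x_i\Big)-\Big(\sum ix_i\Big)^2
\]
on $\matU_{2,5}$. It is a quadric of rank three, so $\me_0(f)=3/2$. For each $e$, all four variables of $E\minus e$ occur in $f_{/e}$, and all six products of two of them occur in $f_{\setminus e}$. Let $B$ be a uniformly random singleton or a uniformly random pair, each with probability $1/2$. For $|T|=1,2,3,4$, the largest value of $\Prob(|B\cap T|=d)$ with $d\geq1$ is $\frac38,\frac7{12},\frac58,\frac12$ respectively. So $\lambda_0(f_{\setminus e},f_{/e})\geq8/5$. This proves the last assertion of Theorem \ref{thm-formula}.
\end{example}

\section{Future Directions}

Our results answer the question of \cite[\S7.3]{BW} only in part. Between $3/2$ and $2$ we identify the minimal exponent with a log canonical threshold, but we do not evaluate that threshold. We do not compute minimal exponents above $2$, nor the other roots of the Bernstein--Sato polynomial.

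\begin{question}
Can Definition \ref{dfn-laminar} be enlarged by further explicit rules, accounting for Example \ref{ex-sharp}, so that Theorem \ref{thm-ideal} holds up to $2$?
\end{question}

\begin{question}
For a matroid basis polynomial, can the polynomials to be raised in a nearly optimal laminar weight be read off directly from the matroid?
\end{question}

\end{document}
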